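\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Absolute Atoms and Maximal Functions for\\ Weighted Anisotropic Product Hardy Spaces}
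\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a pair $\vec A$ of expansive dilations on $\R^n$ and $\R^m$, a product weight $w\in\mathcal A_\infty(\vec A)$ with critical index $q_w$, and $p\in(0,1]$. We prove that the Hardy space $H^p_w(\R^n\times\R^m;\vec A)$ is generated by smooth atoms $a=\sum_Qa_Q$ whose particles satisfy the pointwise bound $\sum_Q|a_Q|\le w(\bigcup Q)^{-1/p}$. Consequently the atomic theorem of Bownik, Li, Yang and Zhou, known for $q\in[2,\infty)\cap(q_w,\infty)$, holds with unchanged size conditions for all $q\in(q_w,\infty]$. We also characterize the space by the grand maximal function, which they left open, and remove the extra moment conditions from their finite atomic decomposition. As an application, product BMO is described by an $L^1$ oscillation.
\end{abstract}

\section{Introduction}

Hardy spaces owe much of their usefulness to their three descriptions, by maximal functions, square functions and atoms. In one parameter this theory extends to expansive dilations and Muckenhoupt weights, and the atoms may be normalized in $L^q_w$ for any $q\in(q_w,\infty]$; see \cite{b,blyz08}. The product theory, begun by Gundy and Stein \cite{gs} and by Chang and Fefferman \cite{cf}, is less complete. By Carleson's example \cite{ca}, atoms attached to single rectangles do not suffice. An atom is instead a sum $a=\sum_Ra_R$ of particles attached to the rectangles of an open set $\Omega$, subject to
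\begin{equation}\label{size}
\|a\|_{L^q_w}\le w(\Omega)^{1/q-1/p},\qquad
\Big(\sum_R\|a_R\|_{L^q_w}^q\Big)^{1/q}\le w(\Omega)^{1/q-1/p}.
\end{equation}
These estimates are usually derived from Littlewood--Paley theory, which gives the first for $q<\infty$ and the second for $2\le q<\infty$.

Bownik, Li, Yang and Zhou \cite{blyz} defined the weighted anisotropic product Hardy space $H^p_w$ by the area function and proved its atomic decomposition for $q\in[2,\infty)\cap(q_w,\infty)$. They obtained finite decompositions under two additional conditions on the number of vanishing moments, (5.1) and (5.2) of their paper. They also noted that a characterization by the grand maximal function was not known. Further square function, duality and Musielak--Orlicz results are in \cite{lby,fhly}. In the unweighted setting, Han, Lu and Zhao \cite{hlz} reached $1<q<2$ by weakening the second condition in \eqref{size}: its terms are damped by the ratios in Journ\'e's covering lemma. Atomic decompositions with $1<q<\infty$ on products of spaces of homogeneous type are due to Han, Li, Pereyra and Ward \cite{hlpw} and He, Yang and Zheng \cite{hyz}. Maximal characterizations are known for isotropic and parabolic dilations \cite{gs,me,sa88,sa89} and for $H^1$ on products of stratified groups \cite{cfly}; see \cite{ch} for recent distributional inequalities.

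In this paper we show that $H^p_w$ is generated by \emph{absolute atoms}. These are finite sums $a=\sum_Qa_Q$ of smooth particles such that
\begin{equation}\label{abs}
\sum_Q|a_Q(x)|\le w\Big(\bigcup Q\Big)^{-1/p}\qquad\text{for all }x.
\end{equation}
This one inequality implies \eqref{size} for every $q\in[1,\infty]$. We deduce the atomic theorem in the full one-parameter range $q\in(q_w,\infty]$, the grand maximal characterization, and the finite atomic decomposition with the minimal number of moments (Theorems \ref{main} and \ref{finite}). To our knowledge, \eqref{abs} and the validity of \eqref{size} for $q<2$ and for $q=\infty$ are new even for the classical space $H^1(\R\times\R)$. We treat two parameters only, and our construction does not decide whether \eqref{abs} can be achieved for three or more.

In Section \ref{s2} we fix notation and state the results of \cite{blyz} that we use.

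In Section \ref{s3} we bound a square function by a maximal function. The scheme, a weighted energy inequality applied once in each variable, is that of Merryfield \cite{me}; compare Brossard \cite{br} for two-parameter martingales. A general dilation has no associated Laplacian, so we obtain the inequality from a random walk.

Section \ref{s4} contains the main construction, in a dyadic model built on Alpert's piecewise polynomial projections \cite{al}. We group rectangles by stopping times that are rarely renewed, and average over many density thresholds to make the error small. The gain from averaging is in the spirit of the martingale oscillation inequalities of \cite{jkrw}. A correction lemma and the minimax theorem then make the sum of the particles bounded.

In Section \ref{s5} we pass to $H^p_w$ through adjacent dyadic systems, as in \cite{klpw}. In Section \ref{s6} we obtain finite decompositions by making the remainder a small multiple of an atom, an idea of Meda, Sj\"ogren and Vallarino \cite{msv}. Section \ref{s7} gives applications to sublinear operators and to product BMO.

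We write $f\ls g$ for $f\le Cg$, with $C$ depending only on the dilations, the weight and the fixed exponents, and $f\sim g$ for $f\ls g\ls f$. The letter $c$ also denotes such constants. We write $\av{g}_E$ for the Lebesgue average of $g$ over $E$, and call $|E\cap Q|/|Q|$ the \emph{density} of $E$ in $Q$.

\section{Preliminaries}\label{s2}

Put $n_1=n$ and $n_2=m$. For $i=1,2$, let $A_i$ be a real $n_i\times n_i$ matrix whose eigenvalues have modulus greater than $1$, and let $b_i=|\det A_i|$. As in \cite{b,blyz}, there are increasing open symmetric ellipsoids $B^{(i)}_j=A_i^jB^{(i)}_0$ of measure $b_i^j$ with $B^{(i)}_j+B^{(i)}_j\subset B^{(i)}_{j+\sigma_i}$. They are the balls of the step quasi-norm $\rho_i$. We write $\zeta_i>0$ for the exponent $\zeta_{i,-}$ of \cite{blyz}, so that
\begin{equation}\label{zeta}
|A_i^{-j}x|\ls b_i^{-j\zeta_i}|x|\qquad(j\ge0).
\end{equation}
For $k\in\Z^2$ put $B_k=B^{(1)}_{k_1}\times B^{(2)}_{k_2}$, $A^k=A_1^{k_1}\oplus A_2^{k_2}$ and $\phi_k=|B_k|^{-1}\phi(A^{-k}\cdot)$. The last notation is also used in one variable. We write $k+c=(k_1+c,k_2+c)$ and $k^+=(\max\{k_1,0\},\max\{k_2,0\})$. A \emph{box} is a set $x+B_k$. Let $\cM_1,\cM_2$ be the Hardy--Littlewood operators in the two variables and $\cM_s$ the strong maximal operator. Then
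\begin{equation}\label{Mbox}
\cM_s\chi_{B_k}(x)\sim\prod_{i=1}^2\big(1+b_i^{-k_i}\rho_i(x_i)\big)^{-1}.
\end{equation}

A weight belongs to $\mathcal A_r(\vec A)$ if its slices in each variable satisfy the Muckenhoupt $A_r$ condition uniformly. Fix $w\in\mathcal A_\infty(\vec A)=\bigcup_{r>1}\mathcal A_r(\vec A)$ and let $q_w=\inf\{r>1:w\in\mathcal A_r(\vec A)\}$. We use the following standard facts for $q_w<r<\infty$; see \cite{blyz,st}.
\begin{itemize}
\item[(W1)] The operators $\cM_1,\cM_2,\cM_s$ are bounded on $L^r_w$ and on $L^r_w(\ell^t)$, $1<t<\infty$. In particular $w(\{\cM_s\chi_E>c\})\le C_c\,w(E)$. The dual weight $w^{1-r'}$ belongs to $\mathcal A_{r'/t}(\vec A)$ for some $t\in(1,r')$.
\item[(W2)] There is $\varepsilon_0>0$ such that $(|E|/|B|)^r\ls w(E)/w(B)\ls(|E|/|B|)^{\varepsilon_0}$ for every subset $E$ of a box $B$. The same holds uniformly for the slices of $w$.
\end{itemize}

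Throughout, $p\in(0,1]$ and $\vec s=(s_1,s_2)$ is a pair of integers with $s_i\ge\lfloor(q_w/p-1)/\zeta_i\rfloor$. Equivalently,
\begin{equation}\label{tau}
\tau:=\min_i\,(s_i+1)\zeta_i>q_w/p-1.
\end{equation}

\begin{defn}
Let $\psi$ be the Littlewood--Paley function of \cite[Proposition 2.5]{blyz}. The space $H^p_w=H^p_w(\R^n\times\R^m;\vec A)$ consists of all $f\in\cS'$ that vanish weakly at infinity and satisfy
\[
\|f\|_{H^p_w}:=\Big\|\Big(\sum_{k\in\Z^2}\av{|f*\psi_k|^2}_{\,\cdot\,+B_k}\Big)^{1/2}\Big\|_{L^p_w}<\infty .
\]
Fix integers $N_i\ge s_i+2$. The \emph{grand maximal function} $\cM_{\vec N}f(x)$ is the supremum of $|f*\phi_k(x)|$ over $k\in\Z^2$ and all $\phi=\phi^{(1)}\otimes\phi^{(2)}\in\cS$ with $|\partial^\alpha\phi^{(i)}|\le(1+\rho_i)^{-N_i}$ for $|\alpha|\le N_i$.
\end{defn}

Weak vanishing means that $f*\phi_k\to0$ in $\cS'$ for every tensor product $\phi\in\cS$. We take this limit as $\max\{k_1,k_2\}\to\infty$, as the reproducing formula of \cite{blyz} requires. For such $\phi$ and all $h\in\cS$,
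\begin{equation}\label{emb}
|\av{f,h}|\le C_h\|\cM_{\vec N}f\|_{L^p_w},\qquad
|\av{f*\phi_k,h}|\le C_{\phi,h}\,w(B_{k^+})^{-1/p}\|\cM_{\vec N}f\|_{L^p_w}.
\end{equation}
Indeed, if $h$ is a tensor product, the two pairings are bounded by multiples of the infimum of $\cM_{\vec N}f$ over $B_0$ and $B_{k^+}$, respectively. A general $h$ is expanded in products of Hermite functions. So weak vanishing is automatic when $\cM_{\vec N}f\in L^p_w$.

A \emph{particle} on a bounded product set $Q$ is an integrable function that vanishes off $Q$ and, for $i=1,2$, has vanishing moments of order at most $s_i$ in $x_i$ for almost every value of the other variable. Let $\cC_{\vec s}$ be the space of all particles in $C_c^\infty$.

The atoms of \cite{blyz} use fixed systems of open Christ cubes. A cube $I\subset\R^{n_i}$ of level $\ell$ satisfies $x_I+B^{(i)}_{v_i\ell-u_i}\subset I\subset x_I+B^{(i)}_{v_i\ell+u_i}$, with fixed integers $v_i<0<u_i$. Put $I''=x_I+B^{(i)}_{v_i(\ell-1)+u_i+3\sigma_i}$ and $(I\times J)''=I''\times J''$. For open $\Omega$, let $\widetilde\Omega=\{\cM_s\chi_\Omega>c_*\}$, where $c_*\in(0,1)$ is the constant in \cite[(4.3)]{blyz}. Let $m(\widetilde\Omega)$ be the family of maximal Christ rectangles in $\widetilde\Omega$.

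\begin{defn}
Let $q\in(q_w,\infty]$. A \emph{$(p,q,\vec s)_w$-atom} associated with an open set $\Omega$, $w(\Omega)<\infty$, is a function $a=\sum_{R\in m(\widetilde\Omega)}a_R$, with convergence in $\cS'$, where $a_R$ is a particle on $R''$ and \eqref{size} holds. When $q=\infty$, the $\ell^q$ sum is a supremum. It is a \emph{$(p,q,\vec s)^*_w$-atom} if, in addition, $a\in\cS$, $\Omega$ is bounded and only finitely many $a_R$ are non-zero.

The space $H^{p,q,\vec s}_w$ consists of the sums $\sum_j\lambda_ja_j$ in $\cS'$ of $(p,q,\vec s)_w$-atoms with $\sum|\lambda_j|^p<\infty$. The space $H^{p,q,\vec s}_{w,\rm fin}$ consists of the finite linear combinations of $(p,q,\vec s)^*_w$-atoms. In each case the quasi-norm is the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over the allowed decompositions.
\end{defn}

For $2\le q<\infty$ these are the definitions of \cite{blyz}.

\begin{defn}\label{dabs}
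An \emph{absolute atom} is a sum $a=\sum_{Q\in\cF}a_Q$, where $\cF$ is a finite family of boxes, each $a_Q\in C_c^\infty(Q)$ is a particle, and \eqref{abs} holds.
\end{defn}

\begin{prop}[{\cite[Theorem 4.1, Proposition 4.1, Lemma 4.4]{blyz}}]\label{known}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $q\in[2,\infty)\cap(q_w,\infty)$, then $H^p_w=H^{p,q,\vec s}_w$ with equivalent quasi-norms, and $\|\cM_{\vec N}f\|_{L^p_w}\ls\|f\|_{H^{p,q,\vec s}_w}$.
\item[\rm(ii)] Let $O$ be open, $w(O)<\infty$ and $\eta>0$. For a Christ rectangle $I\times J\subset O$ that is maximal in $O$ in the second direction, let $\widehat I\supset I$ be the largest Christ cube such that $O$ has density greater than $1/2$ in $\widehat I\times J$. Then, summing over these rectangles,
\[
\sum w(I\times J)\big(|I|/|\widehat I|\big)^\eta\le C_\eta\, w(O).
\]
The same holds with the variables interchanged.
\end{itemize}
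\end{prop}

\section{Littlewood--Paley theory and maximal functions}\label{s3}

We first construct a compactly supported reproducing formula in one variable, dropping the index $i$. Choose $\varphi\in C_c^\infty$ with $\varphi\ge0$, $\widehat\varphi\ge0$ and $\int\varphi=1$, and put $d\nu(y)=\varphi(y)\,dy$. Let
\[
\Phi=\varphi*\varphi_{-1}*\varphi_{-2}*\cdots
\]
be the density of $\sum_{j\ge0}A^{-j}\xi_j$, where the $\xi_j$ are independent with law $\nu$. By \eqref{zeta}, $\Phi\in C_c^\infty$. Moreover $\Phi=\varphi*\Phi_{-1}$, $\widehat\Phi\ge0$ and hence $\Phi(0)>0$. For $y\in\supp\varphi$ put $\Psi^y=\Phi_{-1}(\cdot-y)-\Phi$. Then
\begin{equation}\label{planch}
\int|\widehat{\Psi^y}|^2\,d\nu(y)=\widehat{\Phi_{-1}}^2-\widehat\Phi^2 .
\end{equation}
Define $\Lambda$ and $\Theta^y$ by
\[
\widehat\Lambda=1-(1-\widehat\Phi^2)^{s+1},\qquad
\widehat{\Theta^y}=\overline{\widehat{\Psi^y}}\,\sum_{j=0}^s(1-\widehat{\Phi_{-1}}^2)^j(1-\widehat\Phi^2)^{s-j}.
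\]
The $\Theta^y$ form a bounded subset of $C_c^\infty$ and have vanishing moments up to order $s$. The function $\Lambda$ has integral $1$ and is the convolution of $\Phi$ with a compactly supported finite measure. By \eqref{planch}, $\Lambda_{k-1}-\Lambda_k=\int\Psi^y_k*\Theta^y_k\,d\nu(y)$.

The same letters will denote the tensor products of these objects over the two variables. Choose $\delta>0$ so that $\Phi\gtrsim1$ on $[-\delta,\delta]^{n+m}$. Let $\cP_k$ be the partition into the \emph{tiles} $A^k\delta(z+[0,1)^{n+m})$, $z\in\Z^{n+m}$, and let $\cP$ be the disjoint union of the $\cP_k$. For $f\in\cS'$ and $P\in\cP_k$ put
\[
c_P^2=\int\av{|f*\Psi^y_k|^2}_P\,d\nu(y),\qquad
e_P(x)=\iint_P f*\Psi^y_k(z)\,\Theta^y_k(x-z)\,dz\,d\nu(y).
\]
Then $e_P$ is a smooth particle on a translate of $B_{k+c}$ containing $P$, and the derivatives of $e_P(A^k\cdot)$ of order at most two are $O(c_P)$. Telescoping gives
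\begin{equation}\label{repro}
\sum_{-M<k_1,k_2\le N}\ \sum_{P\in\cP_k}e_P
=f*\big(\Lambda_{(-M,-M)}-\Lambda_{(N,-M)}-\Lambda_{(-M,N)}+\Lambda_{(N,N)}\big),
\end{equation}
where the sum is locally finite. For $\cF\subset\cP$ write
\[
\Sigma(\cF)=\Big\|\Big(\sum_{P\in\cF}c_P^2\chi_P\Big)^{1/2}\Big\|_{L^p_w}.
\]
Finally, fix $\kappa\ge1$ with $\supp\Phi+\supp\varphi\subset B_{\kappa-1}$ in each variable, and define
\[
\cN f(x)=\sup_{k\in\Z^2}\ \sup_{z\in x+B_{k+\kappa}}|f*\Phi_k(z)|.
\]
Clearly $\cN f\ls\cM_{\vec N}f$, and $\cN f\ls\cM_sf$ if $f$ is locally integrable.

\begin{thm}\label{tmax}
For all $f\in\cS'$, we have $\Sigma(\cP)\ls\|\cN f\|_{L^p_w}$.
\end{thm}

The proof rests on the following energy inequality.

\begin{lem}\label{energy}
Let $g$ be bounded and compactly supported, and suppose that $\cN f\le\lambda$ wherever $g\ne0$. Then
\[
\sum_{k\in\Z^2}\iint|f*\Psi^y_k(x)|^2\,|g*\Phi_k(x)|^2\,d\nu(y)\,dx\ls\lambda^2\|g\|_2^2 .
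\]
\end{lem}

\begin{proof}
We begin in one variable, with any distribution $F$ and any bounded compactly supported $G$. Write $F^k=F*\Phi_k$ and $G^k=G*\Phi_k$. For fixed $x$ and $k$, regard $X=F^{k-1}(x-A^ky)$ and $Y=G^{k-1}(x-A^ky)$ as random variables under $\nu$. Their means are $X_0=F^k(x)$ and $Y_0=G^k(x)$. Also $X'=X-X_0$ equals $F*\Psi^y_k(x)$, and $Y'=Y-Y_0$ equals $G*\Psi^y_k(x)$. Since $XY-X_0Y_0=Y_0X'+XY'$ has mean $\mathbb E(X'Y')$,
\begin{align*}
\mathbb E|XY|^2-|X_0Y_0|^2
&=\mathbb E|Y_0X'+XY'|^2+2\operatorname{Re}\big[\overline{X_0Y_0}\,\mathbb E(X'Y')\big]\\
&\ge\tfrac14\mathbb E|Y_0X'|^2-\mathbb E|XY'|^2-4\,\mathbb E|X_0Y'|^2 .
\end{align*}
The integral of the left side in $x$ is $\|F^{k-1}G^{k-1}\|_2^2-\|F^kG^k\|_2^2$. Summing over $-N<k\le N$ gives
\begin{multline*}
\sum_k\iint|F*\Psi^y_k|^2|G^k|^2\,d\nu\,dx\le4\|F^{-N}G^{-N}\|_2^2\\
+16\sum_k\iint\big(|F^{k-1}(x-A^ky)|^2+|F^k(x)|^2\big)|G*\Psi^y_k(x)|^2\,d\nu\,dx .
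\end{multline*}
The right side has the form $\int\|(F*\alpha_z)(G*\beta_z)\|_2^2\,d\mu(z)$, where the positive measure $\mu$ and the functions $\alpha_z,\beta_z\in C_c^\infty$ do not depend on $F$ or $G$. They have two properties. First, $\int\|G*\beta_z\|_2^2\,d\mu(z)\le36\|G\|_2^2$, by \eqref{planch}. Second, for each $z$ there are $j$ and $h$ such that $\alpha_z=\Phi_j(\cdot-h)$ and $\supp\beta_z-h\subset B_{j+\kappa}$.

In the product setting, apply this inequality in the first variable and then in the second. The part of the required sum with $-N<k_1,k_2\le N$ is at most
\[
\iint\big\|\big(f*(\alpha_{z_1}\otimes\alpha_{z_2})\big)\big(g*(\beta_{z_1}\otimes\beta_{z_2})\big)\big\|_2^2\,d\mu_1(z_1)\,d\mu_2(z_2).
\]
Where the second factor is non-zero, the second property bounds the first factor by $\cN f(x')$ for some $x'$ with $g(x')\ne0$, hence by $\lambda$. The first property, used twice, gives the bound $36^2\lambda^2\|g\|_2^2$. Let $N\to\infty$.
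\end{proof}

\begin{proof}[Proof of Theorem \ref{tmax}]
Assume $\cN f\in L^p_w$. Let $O_j=\{\cN f>2^j\}$, and let $\cF_j$ consist of the tiles with $|P\cap O_j|>|P|/2\ge|P\cap O_{j+1}|$. A tile in no $\cF_j$ has $|P\setminus O_j|\ge|P|/2$ for all $j$. Lemma \ref{energy} with $g=\chi_{P\setminus O_j}$ and $j\to-\infty$ then shows that $c_P=0$.

Let $\cF\subset\cF_j$ be finite, with union $G$, and take $g=\chi_{G\setminus O_{j+1}}$. By the choice of $\delta$, we have $g*\Phi_k\gtrsim1$ on each $P\in\cF\cap\cP_k$. Hence $\sum_{P\in\cF}c_P^2|P|\ls4^j|G|$. Apply this to the subfamilies $\{P\in\cF:\av w_P>t\}$ and integrate over $t>0$ to get
\[
\sum_{P\in\cF}c_P^2w(P)\ls4^j\int\max_{P\in\cF}\big(\av w_P\chi_P\big)\,dx .
\]
On at least half of $P$ we have $w\le4\av{w^{1/2}}_P^2$, so (W2) gives $\av w_P\ls\av{w^{1/2}}_P^2$. The last integral is therefore $\ls\|\cM_s(w^{1/2}\chi_G)\|_2^2\ls w(G)$. All tiles of $\cF_j$ lie in $\{\cM_s\chi_{O_j}>c\}$, whose $w$-measure is $\ls w(O_j)$. H\"older's inequality now yields
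\[
\Sigma(\cF_j)^p\ls w(O_j)^{1-p/2}\big(4^jw(O_j)\big)^{p/2}=2^{jp}w(O_j).
\]
Summing over $j$ proves the theorem.
\end{proof}

\section{Weighted dyadic product Hardy spaces}\label{s4}

By \cite[Theorem 4.1]{hk}, each $(\R^{n_i},\rho_i)$ carries finitely many dyadic systems such that every ball lies in a cube of comparable measure from one of them. Each system is a nested sequence of Borel partitions, indexed by the \emph{generation} $j\in\Z$. A cube of generation $j$ lies between two balls of measure $\sim\delta_i^j$. We take $\delta_i$ so small that every cube is strictly larger than its children. In this section we fix one system in each variable, and $\cD$ is the family of rectangles $I\times J$ that they form.

Let $\Pi_I$ be the orthogonal projection of $L^2(I)$ onto the polynomials of degree at most $s_i$, extended by zero outside $I$. Define $\Pi_{I^\circ}$ in the same way for $I^\circ\subset I$ with $|I^\circ|\ge|I|/2$. After an affine change of variables, Remez's inequality shows that $\sup_I|\pi|^2\ls\av{|\pi|^2}_{I^\circ}$ for such polynomials $\pi$. So the polynomial kernel of $\Pi_{I^\circ}$ is $O(|I|^{-1})$ on all of $I\times I$. Put
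\[
\Delta_I=\sum_{I'\text{ child of }I}\Pi_{I'}-\Pi_I,\qquad
\Delta_{I\times J}=\Delta^1_I\Delta^2_J,\qquad
Sf=\Big(\sum_{R\in\cD}\|\Delta_Rf\|_\infty^2\chi_R\Big)^{1/2},
\]
where superscripts indicate the variable. The $\Delta_R$ are mutually orthogonal projections. If $g$ is a particle on $Q\in\cD$, then $\Delta_Rg=0$ unless $R\subset Q$.

A \emph{dyadic absolute atom} is a finite sum of particles $a_Q$ on rectangles $Q\in\cD$ that satisfies \eqref{abs} almost everywhere; no smoothness is required. For $R_0\in\cD$ and $N\in\Z$, let $V(R_0,N)$ be the finite-dimensional space spanned by the ranges of those $\Delta_R$ for which $R\subset R_0$ and both sides of $R$ have generation less than $N$.

\begin{thm}\label{tdy}
Every $f\in V(R_0,N)$ is a finite sum $\sum\lambda_ja_j$ of dyadic absolute atoms with $\sum|\lambda_j|^p\ls\|Sf\|_{L^p_w}^p$. The constant does not depend on $R_0$ or $N$.
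\end{thm}

We need three lemmas. For $Q=I\times J$, let $T_Q$ be the positive symmetric operator
\[
T_Qg(x)=\chi_Q(x)\big(\av{g(\cdot,x_2)}_I+\av{g(x_1,\cdot)}_J+\av g_Q\big).
\]

\begin{lem}\label{LP}
Let $1<r<\infty$ and $v\in\mathcal A_r(\vec A)$. Then $\|Sf\|_{L^r_v}\ls\|f\|_{L^r_v}$, and the reverse inequality holds when $f$ is a finite sum of terms $\Delta_Rf$. Moreover,
\begin{equation}\label{doob}
\Big\|\sum_QT_Q|g_Q|\Big\|_{L^r_v}\ls\Big\|\sum_Q|g_Q|\Big\|_{L^r_v}.
\end{equation}
\end{lem}

\begin{proof}
In one variable, a finite sum $\sum\pm\Delta_I$ is a contraction on $L^2$. The kernel of $\Delta_I$ is symmetric, supported in $I\times I$ and $O(|I|^{-1})$. In each variable it is a polynomial on each child. By \eqref{zeta}, it varies by $O(|I|^{-1}(|I'|/|I|)^\zeta)$ when one variable runs through a cube $I'\subsetneq I$. Hence $\sum\pm\Delta_I$ is, uniformly, a Calder\'on--Zygmund operator for the ultrametric $d(x,y)=\inf\{|I|:x,y\in I\}$, on each class of points at finite mutual distance. The balls of $d$ are the cubes, so this operator is bounded on $L^r$ with any $A_r$ weight; see, for example, \cite{av}.

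Apply this in both variables and use Khintchine's inequality. We obtain both assertions with $(\sum|\Delta_Rf|^2)^{1/2}$ in place of $Sf$. The two square functions have comparable norms by (W1), because $\|\Delta_Rf\|_\infty\ls\av{|\Delta_Rf|}_R$. Finally, \eqref{doob} follows by duality from $T_Qh\ls\cM_1h+\cM_2h+\cM_sh$.
\end{proof}

The next lemma produces particles whose absolute values have an integrable sum. Telescoping in the first variable gives pieces of controlled size, and the cancellation in the second variable is restored afterwards.

\begin{lem}\label{group}
Let $q_w<q<r<\infty$. Let $f=\sum_{R\in\cF}\Delta_Rf$ with $\cF\subset\cD$ finite. Put $\Omega=\bigcup_{R\in\cF}R$ and assume $\|f\|_{L^r_w}\le w(\Omega)^{1/r}$. Let $U$ be the union of all $Q\in\cD$ in which $\Omega$ has density greater than $1/4$. For every integer $L\ge1$ there are finitely many particles $a_Q$ on rectangles $Q\in\cD$, $Q\subset U$, such that
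\[
\Big\|f-\sum_Qa_Q\Big\|_{L^r_w}\ls L^{-1/2}w(\Omega)^{1/r},\qquad
\Big\|\sum_Q|a_Q|\Big\|_{L^q_w}\le C_L\,w(\Omega)^{1/q}.
\]
\end{lem}

\begin{proof}
Note that $w(U)\sim w(\Omega)$. We divide the proof into four steps.

\medskip\noindent{\bf Step 1. Select the rectangles.}
For a cube $I$ in the first variable, put $f_I=\Delta^1_If$ and
\[
E_I=\bigcup\{J:\ I'\times J\in\cF\text{ for some }I'\supset I\}.
\]
Then $E_I$ is empty for large $I$ and increases as $I$ shrinks. Also $I\times E_I\subset\Omega$, and $f_I$ vanishes off $I\times E_I$.

For $0\le l\le L$ let $\theta_l=(L+l)/(4L)$. Let $\cJ_l(I)$ be the finite family of maximal cubes in which $E_I$ has density greater than $\theta_l$. For $x_2\in E_I$, let $J_l(I,x_2)$ be the member containing $x_2$. Every $J$ with $I\times J\in\cF$ lies in a member of $\cJ_l(I)$, so
\begin{equation}\label{kill}
\Pi^2_Jf_I=0\qquad\text{for }J\in\cJ_l(I).
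\end{equation}

Fix $1\le l\le L$ and $x_2$. For the cubes $I$ with $x_2\in E_I$ we define a rectangle $Q_l(I,x_2)$, passing from larger cubes to smaller ones. If the rectangle of the parent of $I$ is defined and its second side contains $J_l(I,x_2)$, we keep it. Otherwise we set
\[
Q_l(I,x_2)=I\times J_{l-1}(I,x_2)
\]
and say that a \emph{renewal} occurs at $I$. Let $J^\flat_l(I,x_2)$ be the second side of $Q_l(I,x_2)$. Since $E_I$ increases as $I$ shrinks,
\begin{equation}\label{between}
J_l(I,x_2)\subset J^\flat_l(I,x_2)\subset J_{l-1}(I,x_2).
\end{equation}
Each selected rectangle lies in $U$, because $\theta_{l-1}\ge1/4$.

\medskip\noindent{\bf Step 2. Count the renewals.}
Let $\mathsf n_l(x)$ be the number of cubes $I\ni x_1$ at which a renewal occurs for $x_2$. We claim that
\begin{equation}\label{count}
\|\mathsf n_l\|_{L^t_w}\le C_{L,t}\,w(\Omega)^{1/t}\qquad(t<\infty).
\end{equation}
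Fix $x_1$, let $I_k\ni x_1$ have generation $k$, and write $E_k=E_{I_k}$. These sets increase and are eventually equal to a set $E$. Put $\theta=\theta_{l-1}$ and $\theta'=\theta_l$.

The cubes of \emph{rank} $1$ are the maximal cubes in which $E$ has density greater than $\theta'$. Given a cube $J$ of rank $j$, let $k(J)$ be the last $k$ for which $E_k$ has density at most $\theta$ in $J$. The cubes of rank $j+1$ in $J$ are the maximal subcubes in which $E_{k(J)}$ has density greater than $\theta'$. Their total measure is at most $(\theta/\theta')|J|\le(1-\frac1{2L})|J|$. Let $G_j$ be the union of the cubes of rank $j$. Then $\{x_1\}\times G_1\subset U$, and (W2) for the slice $w(x_1,\cdot)$ gives
\[
\int_{G_j}w(x_1,x_2)\,dx_2\ls\Big(1-\frac1{2L}\Big)^{\varepsilon_0(j-1)}\int_{G_1}w(x_1,x_2)\,dx_2 .
\]
So \eqref{count} follows once we show that $\mathsf n_l(x)\ge j$ implies $x_2\in G_j$.

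Let renewals occur at generations $k_1<\dots<k_j$, consecutively, and put $H_i=J_l(I_{k_i},x_2)$. For $i\ge2$, the renewal rule gives $H_i\supsetneq J_{l-1}(I_{k_{i-1}},x_2)\supset H_{i-1}$. Hence $E_{k_{i-1}}$ has density at most $\theta$ in every cube containing $H_i$. If $H_i$ lies in a cube $J$ of some rank, it follows that $k(J)\ge k_{i-1}$. Then $E_{k(J)}$ has density greater than $\theta'$ in $H_{i-1}$, so $H_{i-1}$ lies in a cube of the next rank. Since $H_j$ lies in a cube of rank $1$, the cube $H_1\ni x_2$ lies in one of rank $j$.

\medskip\noindent{\bf Step 3. Define the particles.}
For $Q=I'\times J'$ put
\[
g_{l,Q}(x)=\sum_{I:\ Q_l(I,x_2)=Q}f_I(x),\qquad
a_Q=\frac1L\sum_{l=1}^L(1-\Pi^2_{J'})g_{l,Q}.
\]
Only finitely many of these are non-zero, and $\sum_Qg_{l,Q}=f$ for each $l$. The function $g_{l,Q}$ vanishes off $Q$ and has vanishing moments in $x_1$, since the condition on $I$ depends only on $x_2$. Thus $a_Q$ is a particle on $Q$.

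For fixed $x$, the cubes $I\ni x_1$ with $Q_l(I,x_2)=Q$ have consecutive generations. The sum defining $g_{l,Q}(x)$ therefore telescopes, and $|g_{l,Q}|\ls\cM_1f$. Hence $\sum_Q|g_{l,Q}|\ls\mathsf n_l\,\cM_1f$. The second estimate of the lemma follows from \eqref{doob}, H\"older's inequality and \eqref{count}.

\medskip\noindent{\bf Step 4. Estimate the error.}
Let $h=f-\sum a_Q$. Take $\phi\in L^{r'}_{v}$, where $v=w^{1-r'}$, and put $\phi_I=\Delta^1_I\phi$. Sums over $I$ below are restricted to the finitely many $I$ with $f_I\neq0$. By the symmetry of the projections, and by \eqref{kill} for $\cJ_{l-1}(I)$,
\[
\int h\phi=\frac1L\sum_{l=1}^L\sum_I\int_{I\times E_I}f_I(x)\Big[\Pi^2_{J^\flat_l(I,x_2)}\phi_I(x)-\Pi^2_{J_{l-1}(I,x_2)}\phi_I(x)\Big]dx .
\]
Let $\mathcal K_l(I)$ be the finite family of cubes that strictly contain a member of $\cJ_l(I)$ and are contained in a member of $\cJ_{l-1}(I)$. These families are disjoint for different $l$. Put $\phi_{I,l}=\sum_{J\in\mathcal K_l(I)}\Delta^2_J\phi_I$.

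Abbreviate $J^\flat=J^\flat_l(I,x_2)$. By \eqref{between}, the members of $\mathcal K_l(I)$ that strictly contain $J^\flat$ are exactly the cubes $J$ with $J^\flat\subsetneq J\subset J_{l-1}(I,x_2)$. For these, $\Pi_{J^\flat}\Delta_J=\chi_{J^\flat}\Delta_J$, and for all other members $\Pi_{J^\flat}\Delta_J=0$. The bracket above therefore equals $\Pi^2_{J^\flat}\phi_{I,l}(x)$, which is $O(\cM_2\phi_{I,l}(x))$. By the Cauchy--Schwarz inequality and (W1),
\[
\Big|\int h\phi\Big|\ls L^{-1/2}\Big\|\Big(\sum_I|f_I|^2\Big)^{1/2}\Big\|_{L^r_w}\Big\|\Big(\sum_{I,l}|\phi_{I,l}|^2\Big)^{1/2}\Big\|_{L^{r'}_v}.
\]
For any choice of signs we have $S(\sum\pm f_I)=Sf$ and, by the disjointness of the $\mathcal K_l(I)$, also $S(\sum\pm\phi_{I,l})\le S\phi$. Khintchine's inequality and Lemma \ref{LP} bound the right side by $CL^{-1/2}\|f\|_{L^r_w}\|\phi\|_{L^{r'}_v}$. This proves the first estimate.
\end{proof}

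For a family $\ba=(a_Q)$ we write $|\ba|=\sum_Q|a_Q|$.

\begin{lem}\label{bounded}
Let $q_w<q<r<\infty$ and $\varepsilon\in(0,1)$. Let $\ba$ be a finite family of particles on rectangles $Q\in\cD$ contained in a bounded set $U$, with $\||\ba|\|_{L^r_w}\le w(U)^{1/r}$. There is a family $\ba'$ of particles on the same rectangles such that
\[
\||\ba'|\|_\infty\le C_\varepsilon,\qquad\||\ba-\ba'|\|_{L^q_w}\le\varepsilon\,w(U)^{1/q}.
\]
\end{lem}

\begin{proof}
Multiplying $w$ by a constant, we may assume $w(U)=1$.

\medskip\noindent{\bf Step 1. Make the particles vanish on a given set.}
We show that for each measurable $Z\subset U$ there are particles $a^Z_Q$ on $Q$ that vanish on $Z$ and satisfy
\begin{equation}\label{hole}
\||\ba-\ba^Z|\|_{L^q_w}\ls w(Z)^{1/q-1/r}.
\end{equation}
Let $\eta\in(0,1)$ be a constant to be fixed below. Call $Q=I\times J$ \emph{heavy} if $\av{\chi_Z}_Q>\eta/2$, and in that case put $a^Z_Q=0$. Otherwise put $Q^\circ=I^\circ\times J^\circ$, where
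\[
I^\circ=\{x_1\in I:\av{\chi_Z(x_1,\cdot)}_J\le\eta\},\qquad
J^\circ=\{x_2\in J:\av{\chi_Z(\cdot,x_2)}_I\le\eta\}.
\]
By Chebyshev's inequality, $|I^\circ|\ge|I|/2$ and $|J^\circ|\ge|J|/2$. The set
\[
Z^*=Z\cup\{\cM_1\chi_Z+\cM_2\chi_Z+\cM_s\chi_Z>c\eta\}
\]
contains every heavy $Q$ and every $Q\setminus Q^\circ$, and $w(Z^*)\le C_\eta w(Z)$.

For $Q$ not heavy, define
\[
K_Qg=\big(\Pi^1_{I^\circ}+\Pi^2_{J^\circ}-\Pi^1_{I^\circ}\Pi^2_{J^\circ}\big)(g\chi_{Q^\circ}).
\]
Then $g\chi_{Q^\circ}-K_Qg$ is a particle vanishing off $Q^\circ$. With constants independent of $\eta$,
\begin{equation}\label{K}
|K_Qg|\ls T_Q|g|,\qquad|K_Qa_Q|\ls T_Q\big(|a_Q|\chi_{Q\setminus Q^\circ}\big).
\end{equation}
The second bound holds because the moments of $a_Q$ over $I^\circ$, $J^\circ$ and $Q^\circ$ are the negatives of its moments over their complements in $I$, $J$ and $Q$.

Let $D_Q=Z\cap Q^\circ$. Every row and every column of $D_Q$ has density at most $\eta$ in the corresponding side of $Q$. So for $h\ge0$ and $t>1$, H\"older's inequality gives
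\[
T_Q(h\chi_{D_Q})\ls\eta^{1-1/t}\big(\cM_1h^t+\cM_2h^t+\cM_sh^t\big)^{1/t}.
\]
Choose $t$ with $w^{1-q'}\in\mathcal A_{q'/t}(\vec A)$. By duality, the map $(z_Q)\mapsto(\chi_{D_Q}K_Qz_Q)$ has norm $O(\eta^{1-1/t})$ on $L^q_w(\ell^1)$. Fix $\eta$ so that this norm is at most $1/2$. The Neumann series then solves
\[
z_Q-\chi_{D_Q}K_Qz_Q=\chi_{D_Q}(a_Q-K_Qa_Q).
\]
Each $z_Q$ vanishes off $D_Q$, and $\|\sum|z_Q|\|_{L^q_w}\ls\||\ba|\chi_{Z^*}\|_{L^q_w}$ by \eqref{K} and \eqref{doob}. Set
\[
a^Z_Q=(a_Q\chi_{Q^\circ}-K_Qa_Q)-(z_Q-K_Qz_Q).
\]
This is a particle that vanishes on $D_Q$ and off $Q^\circ$, hence on $Z$. Using \eqref{K} and \eqref{doob} again, we get $\||\ba-\ba^Z|\|_{L^q_w}\ls\||\ba|\chi_{Z^*}\|_{L^q_w}$. H\"older's inequality gives \eqref{hole}.

\medskip\noindent{\bf Step 2. Apply the minimax theorem.}
Let $\mathcal X$ be the set of families $\ba'$ of particles on the given rectangles with $\||\ba-\ba'|\|_{L^q_w}\le\varepsilon$. It is closed, bounded and convex in a finite power of $L^q_w$, hence weakly compact. Let $\mathcal W$ be the convex set of bounded functions $W\ge0$ on $U$ with $\int Ww=1$. The function $F(\ba',W)=\int|\ba'|Ww$ is convex and weakly lower semicontinuous in $\ba'$, and affine in $W$.

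Given $W\in\mathcal W$, put $Z=\{W>K\}$, so that $w(Z)\le1/K$. By \eqref{hole}, $\ba^Z\in\mathcal X$ for a constant $K$ depending on $\varepsilon$ but not on $W$. Since $\ba^Z$ vanishes on $Z$,
\[
F(\ba^Z,W)\le K\||\ba^Z|\|_{L^1_w}\le2K.
\]
The minimax theorem \cite{fan} gives $\min_{\mathcal X}\sup_{\mathcal W}F=\sup_{\mathcal W}\min_{\mathcal X}F\le2K$. As $\sup_{\mathcal W}F(\ba',W)=\||\ba'|\|_\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdy}]
Write $V=V(R_0,N)$, and assume $f\neq0$. We start with the level set decomposition of Chang and Fefferman. Let $O_j=\{Sf>2^j\}$. Let $\cF_j$ consist of the $R$ with $\Delta_Rf\ne0$ and $|R\cap O_j|>|R|/2\ge|R\cap O_{j+1}|$. Put $f_j=\sum_{R\in\cF_j}\Delta_Rf$ and $\Omega_j=\bigcup_{R\in\cF_j}R$. Then $f=\sum f_j$ is a finite sum, and $w(\Omega_j)\ls w(O_j)$.

Fix $q_w<r_0<r_1<r_2<\infty$. Since $\chi_R\ls\cM_s\chi_{R\setminus O_{j+1}}$ for $R\in\cF_j$, Lemma \ref{LP} and (W1) give
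\[
\|f_j\|_{L^{r_2}_w}\ls\Big\|\Big(\sum_{R\in\cF_j}\|\Delta_Rf\|_\infty^2\chi_{R\setminus O_{j+1}}\Big)^{1/2}\Big\|_{L^{r_2}_w}\ls2^jw(\Omega_j)^{1/r_2}.
\]
Let $\varepsilon>0$. Apply Lemma \ref{group} with exponents $r_1<r_2$ and $L$ large, and then Lemma \ref{bounded} with exponents $r_0<r_1$. We obtain $f_j=\sum_Qa_{j,Q}+h_j$, where the rectangles $Q$ lie in a set $U_j\supset\Omega_j$ and
\[
w(U_j)\ls w(O_j),\qquad\sum_Q|a_{j,Q}|\le C_\varepsilon2^j,\qquad\|h_j\|_{L^{r_0}_w}\le\varepsilon2^jw(O_j)^{1/r_0}.
\]
The first constant does not depend on $\varepsilon$. Since $\Delta_Rh_j=0$ unless $R\subset U_j$, the function $Sh_j$ vanishes off $U_j$. By H\"older's inequality and Lemma \ref{LP},
\begin{equation}\label{err}
\|Sh_j\|_{L^p_w}^p\ls\varepsilon^p2^{jp}w(O_j).
\end{equation}

Let $\Pi_V$ be the orthogonal projection onto $V$. If $R_0=I_0\times J_0$, it is the tensor product of $\sum_I\Pi_I-\Pi_{I_0}$, summed over the cubes $I\subset I_0$ of generation $N$, and the analogous operator for $J_0$. It is therefore dominated by a positive operator of bounded norm on $L^\infty$. Also $\Pi_Va_{j,Q}$ is a particle on $Q\cap R_0$, which is empty or belongs to $\cD$. Hence $\sum_Q\Pi_Va_{j,Q}$ is a multiple of a dyadic absolute atom, with coefficient $O(C_\varepsilon2^jw(O_j)^{1/p})$.

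Put $h=\sum_j\Pi_Vh_j\in V$, and note that $Sh\le\sum_jSh_j$. We have $\sum_j2^{jp}w(O_j)\ls\|Sf\|_{L^p_w}^p$. So by \eqref{err} we can fix $\varepsilon$ such that $f=\Pi_Vf$ has a finite decomposition
\[
f=\sum\lambda_ja_j+h,\qquad\sum|\lambda_j|^p\ls\|Sf\|_{L^p_w}^p,\qquad\|Sh\|_{L^p_w}^p\le\tfrac12\|Sf\|_{L^p_w}^p.
\]
Repeat this with $h$ in place of $f$. As $V$ is finite-dimensional, the remainders tend to zero uniformly. Each of them is a particle on $R_0$. After finitely many steps the remainder is therefore a multiple of a dyadic absolute atom with coefficient at most $\|Sf\|_{L^p_w}$.
\end{proof}

\section{Weighted anisotropic product Hardy spaces}\label{s5}

We can now state the main theorem.

\begin{thm}\label{main}
Let $p\in(0,1]$, $w\in\mathcal A_\infty(\vec A)$, $q\in(q_w,\infty]$, $s_i\ge\lfloor(q_w/p-1)/\zeta_i\rfloor$ and $N_i\ge s_i+2$. For $f\in\cS'(\R^n\times\R^m)$, the following are equivalent:
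\begin{itemize}
\item[\rm(i)] $f\in H^p_w$;
\item[\rm(ii)] $\cM_{\vec N}f\in L^p_w$;
\item[\rm(iii)] $\cN f\in L^p_w$;
\item[\rm(iv)] $f=\sum_j\lambda_ja_j$ in $\cS'$, with absolute atoms $a_j$ and $\sum_j|\lambda_j|^p<\infty$;
\item[\rm(v)] $f\in H^{p,q,\vec s}_w$.
\end{itemize}
The five corresponding quasi-norms are equivalent.
\end{thm}

\begin{rem}
The value $q=q_w$ cannot be added in general. Take $w\equiv1$ and $p=q=1$. Let $g\in L^1(\R)\setminus H^1(\R)$ have compact support and mean zero. Then $g\otimes g$ is a multiple of an atom with $\vec s=0$, but its grand maximal function is not integrable.
\end{rem}

The proof uses three lemmas. The first transfers Theorem \ref{tdy} to the functions $e_P$ of Section \ref{s3}.

\begin{lem}\label{transfer}
If $\cF\subset\cP$ is finite, then $e_\cF=\sum_{P\in\cF}e_P$ is a finite sum $\sum\lambda_ja_j$ of absolute atoms with $\sum|\lambda_j|^p\ls\Sigma(\cF)^p$.
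\end{lem}

\begin{proof}
We may assume $\Sigma(\cF)>0$. For each $P$, choose a rectangle $Q(P)\supset P\cup\supp e_P$ whose sides are comparable in measure to those of $P$, from one of the finitely many product systems. Fix one system $\cD$, and let $F$ be the sum of the $e_P$ assigned to it.

We have $\Delta_Re_P=0$ unless $R\subset Q(P)$. Suppose that $R=I\times J\subset Q(P)=I_P\times J_P$. The operator $\Delta_R$ annihilates functions of one variable, so we may replace $e_P$ by its mixed difference based at a point of $R$. By \eqref{zeta},
\[
\|\Delta_Re_P\|_\infty\ls c_P\big(|I|/|I_P|\big)^{\zeta_1}\big(|J|/|J_P|\big)^{\zeta_2}.
\]
The rectangles through a point are indexed by $\Z^2$, and each is $Q(P)$ for boundedly many $P$. Young's inequality on $\Z^2$ gives $SF\ls(\sum c_P^2\chi_{Q(P)})^{1/2}$. For $r>q_w$ we have $\chi_{Q(P)}\ls(\cM_s\chi_P)^{r/p}$. So (W1) on $L^r_w(\ell^{2r/p})$ yields $\|SF\|_{L^p_w}\ls\Sigma(\cF)$.

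Choose finitely many disjoint $R_0\in\cD$ such that each $Q(P)$ in question lies in one of them. Then $F\chi_{R_0}$ is a particle on $R_0$. Let $F_N$ be its projection onto $V(R_0,N)$. We have $SF_N\le\chi_{R_0}SF$, so Theorem \ref{tdy} applies to $F_N$. Since $F$ is uniformly continuous, $F_N\to F\chi_{R_0}$ uniformly. For large $N$, the particle $F\chi_{R_0}-F_N$ is thus an arbitrarily small multiple of a dyadic absolute atom. Summing over $R_0$ and over the systems, we get a finite sum $e_\cF=\sum\lambda_ja_j$ of dyadic absolute atoms with $\sum|\lambda_j|^p\ls\Sigma(\cF)^p$.

It remains to smooth the atoms. Enclose the closure of each rectangle $Q$ that occurs in a box $Q^*$ with $|Q^*|\sim|Q|$, and put $\Phi^M=\Phi_{(-M,-M)}$. For large $M$, each $a_Q*\Phi^M$ is a particle in $C_c^\infty(Q^*)$. For each atom,
\[
\sum_Q|a_Q*\Phi^M|\le\Big\|\sum_Q|a_Q|\Big\|_\infty,\qquad w\Big(\bigcup Q^*\Big)\ls w\Big(\bigcup Q\Big).
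\]
So $a_j*\Phi^M$ is a bounded multiple of an absolute atom. Finally, $e_\cF-e_\cF*\Phi^M$ is a smooth particle on a fixed box and tends to zero uniformly. It is therefore an arbitrarily small multiple of an absolute atom.
\end{proof}

\begin{lem}\label{isatom}
For every $q\in(q_w,\infty]$, each absolute atom is a bounded multiple of a $(p,q,\vec s)^*_w$-atom.
\end{lem}

\begin{proof}
Let $a=\sum a_Q$ and $\Omega_0=\bigcup Q$. For $Q=x+B_k$, choose a Christ rectangle $R(Q)$ meeting $Q$ whose $i$th side has the largest level $\ell$ with $v_i\ell\ge k_i+2u_i$. Then $|R(Q)|\sim|Q|$, and $Q\subset R''$ for every Christ rectangle $R\supset R(Q)$. The set $\Omega=\Omega_0\cup\bigcup R(Q)$ is bounded and open, and $w(\Omega)\sim w(\Omega_0)$.

Assign to each $Q$ a member $R$ of $m(\widetilde\Omega)$ containing $R(Q)$, and let $\widetilde a_R$ be the sum of the $a_Q$ assigned to $R$. Then $\sum_R|\widetilde a_R|\le w(\Omega_0)^{-1/p}\chi_{\Omega_0}$. Both left sides in \eqref{size} are at most the $L^q_w$ norm of this function.
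\end{proof}

\begin{lem}\label{converse}
If $q\in(q_w,\infty]$ and $a$ is a $(p,q,\vec s)_w$-atom, then $\|\cN a\|_{L^p_w}\ls1$.
\end{lem}

\begin{proof}
We follow the usual argument by Journ\'e's lemma, as in \cite{blyz}. By \eqref{tau} we can choose $r\in(q_w,q)$ with $r<p(1+\tau)$. Put $1/t=1/p-1/q$ and $\eta=(1+\tau-r/p)t>0$.

\medskip\noindent{\bf Step 1. Estimate one particle.}
Let $R=R_1\times R_2$ and $z\in x+B_{k+\kappa}$, and suppose that $a_R*\Phi_k(z)\ne0$. Put $\alpha_i=\min\{1,|R_i|b_i^{-k_i}\}$. Since $R''$ meets $x+B_{k+c}$, \eqref{Mbox} gives $\alpha_1\alpha_2\ls\cM_s\chi_R(x)$. In each variable with $\alpha_i<1$, subtract from the corresponding factor of $\Phi_k(z-\cdot)$ its Taylor polynomial of degree $s_i$ at $x_{R_i}$. By \eqref{zeta}, after increasing $c$,
\[
|a_R*\Phi_k(z)|\ls(\alpha_1\alpha_2)^\tau\av{|a_R|}_{x+B_{k+c}}.
\]
Let $H_R=(\cM_s|a_R|^{q/r})^{r/q}$, or $H_R=\|a_R\|_\infty$ if $q=\infty$. Then $\|H_R\|_{L^q_w}\ls\|a_R\|_{L^q_w}$. H\"older's inequality gives $\cN a_R\ls(\cM_s\chi_R)^{\tau+1-r/q}H_R$. Note that $(\tau+1-r/q)t=r+\eta$. Hence, if $\cM_s\chi_R\le\epsilon_R$ on a set $Z$,
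\begin{equation}\label{one}
\int_Z(\cN a_R)^pw\ls\|a_R\|_{L^q_w}^p\big(\epsilon_R^\eta\,w(R)\big)^{p/t}.
\end{equation}

\medskip\noindent{\bf Step 2. Sum over the particles.}
Let $O=\widetilde\Omega$. Let $O'$ be the union of the Christ rectangles in which $O$ has density greater than $1/2$, and form $O''$ from $O'$ in the same way. Put $\Omega^*=\{\cM_s\chi_{O''}>c\}$ with $c$ small, so that $w(\Omega^*)\ls w(\Omega)$.

For $R=I\times J\in m(O)$, let $\widehat I$ be as in Proposition \ref{known}(ii). Let $I'\supset\widehat I$ be maximal with $I'\times J\subset O'$. Let $\widehat J\supset J$ be the largest cube such that $O'$ has density greater than $1/2$ in $I'\times\widehat J$. Then $I'\times\widehat J\subset O''$. By \eqref{Mbox}, off $\Omega^*$ we have
\[
\cM_s\chi_R\le\epsilon_R:=C\big(|I|/|\widehat I|+|J|/|\widehat J|\big).
\]
The rectangles $R\in m(O)$ that lead to the same $I'\times J$ are disjoint subsets of it. So Proposition \ref{known}(ii), applied to $O$ and to $O'$, gives $\sum_R\epsilon_R^\eta w(R)\ls w(\Omega)$. By \eqref{one}, \eqref{size} and H\"older's inequality,
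\[
\int_{(\Omega^*)^\complement}(\cN a)^pw\le\sum_R\int_{(\Omega^*)^\complement}(\cN a_R)^pw\ls w(\Omega)^{p/q-1}w(\Omega)^{p/t}=1.
\]
Finally, $\int_{\Omega^*}(\cN a)^pw\ls w(\Omega^*)^{p/t}\|\cM_sa\|_{L^q_w}^p\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{known}(i) gives (i)$\Rightarrow$(ii), and $\cN f\ls\cM_{\vec N}f$ gives (ii)$\Rightarrow$(iii). Lemma \ref{isatom} gives (iv)$\Rightarrow$(v). The same lemma with a large finite exponent, together with Proposition \ref{known}(i), gives (iv)$\Rightarrow$(i). Lemma \ref{converse} gives (v)$\Rightarrow$(iii). Each implication comes with the corresponding norm inequality. It remains to prove (iii)$\Rightarrow$(iv).

By Theorem \ref{tmax}, $\Sigma(\cP)\ls\|\cN f\|_{L^p_w}<\infty$. By dominated convergence, $\Sigma(\cF)$ is arbitrarily small when $\cF$ avoids a sufficiently large finite set. So we can partition $\cP$ into finite sets $\cF_j$, $j\ge0$, with $\Sigma(\cF_j)^p\le2^{-j}\Sigma(\cP)^p$. Applying Lemma \ref{transfer} to each of them, we obtain a series $\sum\lambda_ja_j$ of absolute atoms with $\sum|\lambda_j|^p\ls\|\cN f\|_{L^p_w}^p$.

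By \eqref{emb} and the implications already proved, $|\av{a,h}|\le C_h$ for all absolute atoms $a$ and all $h\in\cS$. Hence the series converges in $\cS'$ to some $\widetilde f$. Also $|\av{e_\cF,h}|\le C_h\Sigma(\cF)$ for finite $\cF$. Thus $\sum_P\av{e_P,h}$ converges unconditionally, and so absolutely, to $\av{\widetilde f,h}$.

For $h\in C_c^\infty$ we compute this sum by \eqref{repro}. Since $\Lambda$ is the convolution of $\Phi$ with a compactly supported finite measure,
\[
|f*\Lambda_k(x)|\ls\sup_{z\in x+B_{k+c}}|f*\Phi_k(z)|\ls w(x+B_k)^{-1/p}\|\cN f\|_{L^p_w}.
\]
By (W2), for fixed $M$ the last three terms in \eqref{repro} tend to zero locally uniformly as $N\to\infty$. The first term tends to $f$ as $M\to\infty$. Hence $\widetilde f=f$.
\end{proof}

\section{Finite atomic decompositions}\label{s6}

The following theorem removes the hypotheses (5.1) and (5.2) from \cite[Theorem 5.1]{blyz} and extends it to all $q>q_w$.

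\begin{thm}\label{finite}
Let $p$, $w$, $q$ and $\vec s$ be as in Theorem \ref{main}. Every $f\in\cC_{\vec s}$ is a finite sum $\sum\lambda_ja_j$ of absolute atoms with $\sum|\lambda_j|^p\ls\|f\|_{H^p_w}^p$. Moreover, $H^{p,q,\vec s}_{w,\rm fin}=\cC_{\vec s}$, this space is dense in $H^p_w$, and its quasi-norm is equivalent to that of $H^p_w$.
\end{thm}

\begin{proof}
Let $0\ne f\in\cC_{\vec s}$. It is a multiple of an absolute atom, so $f\in H^p_w$. Take $M=N$ in \eqref{repro}. Since $f$ has compact support, the left side is $e_\cF$ for a finite family $\cF$. By Lemma \ref{transfer} and Theorems \ref{tmax} and \ref{main}, $e_\cF$ has a decomposition of the required kind, uniformly in $N$. The remainder is
\[
f-e_\cF=\big(f-f*\Lambda_{(-N,-N)}\big)+f*\Lambda_{(N,-N)}+f*\Lambda_{(-N,N)}-f*\Lambda_{(N,N)}.
\]
We treat its four terms separately, each on its own box. The first is a smooth particle on a fixed box and tends to zero uniformly. Each of the others is a smooth particle $f*\Lambda_k$ on $B_{k^++c}$, where $c$ depends on $f$. The moments of $f$, \eqref{zeta} and (W2) give
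\[
\|f*\Lambda_k\|_\infty\le C_f|B_{k^+}|^{-1-\tau},\qquad w(B_{k^++c})\le C_f|B_{k^+}|^r\quad(r>q_w).
\]
By \eqref{tau} we can take $r<p(1+\tau)$. Then $\|f*\Lambda_k\|_\infty\,w(B_{k^++c})^{1/p}\to0$ as $N\to\infty$. For large $N$, all four terms are thus multiples of absolute atoms with coefficients at most $\|f\|_{H^p_w}$. This proves the first assertion.

Every $(p,q,\vec s)^*_w$-atom belongs to $\cC_{\vec s}$. The remaining assertions now follow from Lemma \ref{isatom} and Theorem \ref{main}.
\end{proof}

\section{Applications}\label{s7}

Let $\gamma\in[p,1]$, and let $\mathcal B$ be a quasi-Banach space in which $\|\cdot\|_{\mathcal B}^\gamma$ is subadditive. As in \cite{blyz}, an operator $T$ with values in $\mathcal B$ is called $\mathcal B$-sublinear if
\[
\|T(\lambda f+\mu g)\|_{\mathcal B}^\gamma\le|\lambda|^\gamma\|Tf\|_{\mathcal B}^\gamma+|\mu|^\gamma\|Tg\|_{\mathcal B}^\gamma,\qquad\|Tf-Tg\|_{\mathcal B}\le\|T(f-g)\|_{\mathcal B}.
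\]
The criterion of \cite[Theorem 6.1]{blyz} now needs to be tested only on absolute atoms.

\begin{cor}
A $\mathcal B$-sublinear operator $T:\cC_{\vec s}\to\mathcal B$ extends to a bounded $\mathcal B$-sublinear operator on $H^p_w$ if and only if it is uniformly bounded on absolute atoms. The extension is unique.
\end{cor}

\begin{proof}
Absolute atoms are uniformly bounded in $H^p_w$, which gives necessity. Conversely, Theorem \ref{finite} gives $\|Tf-Tg\|_{\mathcal B}\le C\|f-g\|_{H^p_w}$ on the dense subspace $\cC_{\vec s}$.
\end{proof}

Our second application concerns the dual space. For a finite family $\cF$ of boxes with union $\Omega$, and for $g\in L^1_{\rm loc}$, put
\[
\operatorname{osc}(g,\cF)=\inf\int_\Omega\ \max_{Q\in\cF,\ Q\ni x}|g(x)-\pi_Q(x)|\,dx .
\]
The infimum is over all choices of functions
\[
\pi_Q(x)=\sum_{|\alpha|\le s_1}x_1^\alpha\,g_{Q,\alpha}(x_2)+\sum_{|\beta|\le s_2}x_2^\beta\,h_{Q,\beta}(x_1)
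\]
whose coefficients are integrable on the sides of $Q$.

\begin{cor}
For every $g\in L^1_{\rm loc}$,
\[
\sup\Big\{\Big|\int fg\Big|:f\in\cC_{\vec s},\ \|f\|_{H^p_w}\le1\Big\}\sim\sup_\cF\ w(\Omega)^{-1/p}\operatorname{osc}(g,\cF).
\]
\end{cor}

\begin{proof}
Give the families $(h_Q)_{Q\in\cF}$, $h_Q\in L^1(Q)$, the norm $\int\max_Q|h_Q|$. The dual norm is $\|\sum|a_Q|\|_\infty$, and the annihilator of the families $(\pi_Q)$ consists of the families of bounded particles. By the Hahn--Banach theorem, $\operatorname{osc}(g,\cF)$ is the supremum of $|\int g\sum a_Q|$ over particles $a_Q$ on $Q$ with $\sum|a_Q|\le1$. Mollifying as in Lemma \ref{transfer}, we see that the right side of the assertion is comparable to the supremum of $|\int ga|$ over absolute atoms. By Theorem \ref{finite}, so is the left side.
\end{proof}

In particular, take $p=1$, $w\equiv1$, $\vec s=0$ and the dyadic isotropic dilations. The norm of the Chang--Fefferman space BMO, the dual of product $H^1$, is then comparable to
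\[
\sup_\cF\ \inf_{\{g_Q,h_Q\}}\ \frac1{|\Omega|}\int_\Omega\ \max_{Q\in\cF,\ Q\ni x}\big|g(x)-g_Q(x_2)-h_Q(x_1)\big|\,dx .
\]

\end{document}
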